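# Reducing Dehn fillings and small surfaces: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the three theorems of Lee, Oh and Teragaito on pairs of Dehn fillings, one of which creates an essential sphere or a projective plane. The first contains the Gordon–Luecke theorem on reducing slopes for hyperbolic manifolds. The key step is a pigeonhole argument.

## 1. Introduction

Let $M$ be a compact, connected, orientable hyperbolic 3-manifold with a torus boundary component $\partial_0M$. Other boundary components are allowed. For a slope $\gamma$ on $\partial_0M$, let $M(\gamma)=M\cup V_\gamma$ be the Dehn filling, and let $K_\gamma$ be the core of $V_\gamma$.

A sphere is *essential* if it bounds no ball. An annulus or torus is *essential* if it is incompressible and not boundary parallel. We consider six types of properly embedded surface: essential spheres, essential annuli, essential tori, projective planes, Möbius bands and Klein bottles. The *weight* $|F|$ of $F\subset M(\gamma)$ is the number of meridian discs in which it meets $V_\gamma$. A surface is *minimal* if it has least weight among all surfaces of its type.

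**Theorem** ([LOT, Theorems 1.1–1.3]). *Suppose $M(\alpha)$ contains an essential sphere or a projective plane. Let $F_2\subset M(\beta)$ be minimal, and put $\Delta=\Delta(\alpha,\beta)$.*

1. *If $F_2$ is a sphere or a projective plane, then $\Delta\le1$.*
2. *If $F_2$ is an annulus (resp. Möbius band), then either $\Delta\le1$, or $\Delta=2$ and $|F_2|=2$ (resp. $1$).*
3. *If $F_2$ is a torus (resp. Klein bottle), then either $\Delta\le2$, or $\Delta=3$ and $|F_2|=2$ (resp. $1$).*

**Previous work.** The case of two spheres is due to Gordon and Luecke [GL1], with a shorter proof by Hoffman and Matignon [HoM]. Wu [W1] proved $\Delta\le2$ for a sphere and an annulus. Oh [O] and Wu [W2] proved $\Delta\le3$ for a sphere and a torus. Part (3) for projective planes is in [JLOT].

The simplest proof of the full theorem that I know is that of [LOT]. Its core, building on Hoffman [H], is the exclusion of certain "$x$-faces". It modifies the graph formally, extracts a cluster, a subcluster and a seemly pair of faces, and then makes four separate topological arguments. It also imports Scharlemann's theorem on reducing and boundary-reducing fillings [S], Section 6 of [JLOT], and lemmas from several other papers.

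**What is new.** Only the proof is new. It makes four simplifications.

* A pigeonhole count and a sliding window of edges replace the graph modifications, clusters and seemly pairs (Proposition 6).
* Part (1) then follows by counting edges, with no webs or extremal blocks.
* One-sided surfaces are doubled, so one proposition covers spheres, projective planes, annuli and Möbius bands. Boundary-irreducibility of the fillings is never needed, so [S] and sutured manifold theory drop out.
* An angle count replaces [JLOT, Section 6].

The remaining ideas are credited where they occur, and are proved here. Apart from the parity rule and textbook 3-manifold topology, we use only these consequences of hyperbolicity: $\partial M$ is incompressible, $M$ contains no surface of the six types, and a primitive element of $\pi_1(\partial_0M)$ is not a proper power in $\pi_1(M)$.

## 2. The graphs

Assume throughout that $\Delta\ge2$. Let $F_1\subset M(\alpha)$ be a minimal projective plane if there is one, and a minimal essential sphere otherwise. Part (1) is proved first and used afterwards, in this form:

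$(\dagger)$ *If $\chi(F_2)=0$, then $M(\beta)$ is irreducible and contains no projective plane.*

By hyperbolicity, all minimal surfaces have positive weight, projective planes have weight at least 2, and essential spheres have weight at least 3.

**Lemma 1.** *We can choose $F_1,F_2$ transverse, with boundary curves on $\partial_0M$ meeting minimally, so that no circle or arc of $F_1\cap F_2$ cuts a disc off either $F_i\cap M$.*

*Proof.* Let the boundary curves meet minimally, and minimize the number of circles of intersection. Suppose an innermost circle bounds a disc in $F_i\cap M$, and surger the other surface $F_j$ along this disc. If the circle bounds a disc in $F_j$, one resulting component has the type of $F_j$, no greater weight, and fewer circles. Otherwise $F_j$ is compressible, so it is a Möbius band or Klein bottle. The surgery then gives a projective plane or a nonseparating sphere, contrary to $(\dagger)$.

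Now suppose an outermost arc cuts a disc off $F_i\cap M$. If $|F_j|\ge2$, this disc guides an isotopy reducing $|F_j|$. If $|F_j|=1$, it isotopes the core of the filling to a one-sided curve in $F_j$. The rest of $F_j$ is then a Möbius band or an essential annulus in $M$, which is impossible. ∎

If $F_1$ is two-sided, put $P=F_1$. Otherwise let $P$ be the frontier of a thin twisted $I$-bundle about $F_1$, and call $P$ *doubled*. A doubled surface need not be essential. Define $Q$ from $F_2$ in the same way, and put $p=|P|$, $q=|Q|$. Thus $P$ is a sphere with $p\ge3$, and $Q$ is a sphere with $q\ge3$, an annulus or a torus. The conclusion of Lemma 1 passes to $P$ and $Q$.

We use the intersection graphs of [CGLS]. The vertices of $G_P\subset P$ are the discs of $P\cap V_\alpha$, numbered modulo $p$ along $K_\alpha$. Its edges are the $\Delta pq/2$ arcs of $P\cap Q$. Define $G_Q\subset Q$ likewise. An end of an edge in one graph is *labelled* by the vertex on which it lies in the other graph. So the labels $1,\dots,p$ occur in order, $\Delta$ times, around each vertex of $G_Q$. An *$x$-edge* has an end labelled $x$, and an *$xy$-edge* has labels $x$ and $y$. A *family* is a set of consecutive parallel edges. By Lemma 1 there are no trivial loops, and the interior of a disc face misses the other surface.

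Each vertex has a sign, as an intersection with the oriented core. An edge is *positive* if it joins vertices of the same sign, and *negative* otherwise. Orientability gives the **parity rule**: an edge is positive in one graph exactly when it is negative in the other. In particular, the two labels of a positive edge differ.

**Convention.** From here through Corollary 7, everything also holds with $P$ and $Q$ exchanged. To cover both uses, we allow $P$ to be a sphere, annulus or torus with $p\ge3$. It comes from a minimal surface $F$ in a filling $N$, and $N$ satisfies $(\dagger)$ if $\chi(P)=0$.

Let $H_i$ be the part of the filling solid torus between vertices $i$ and $i+1$ of $G_P$. A corner of a face of $G_Q$ is an *$i$-corner* if it runs along $H_i$. If all edges of a disc face are positive, orient its boundary so that each $i$-corner runs from label $i$ to label $i+1$. Such a face is a *Scharlemann face on $H_i$* if all its corners are $i$-corners. Two Scharlemann faces share no edge.

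An *$x$-face* is a disc component of $Q\cap M$ cut along the positive $x$-edges. The next lemma is from [HM]. We will reuse the count in our proof of it.

**Lemma 2.** *Every $x$-face $\Omega$ contains a Scharlemann face.*

*Proof.* All vertices on $\partial\Omega$ have the same sign. So the edges inside $\Omega$, say $t$ of them, are positive and have no label $x$. They cut $\Omega$ into $t+1$ faces.

Index the corners by the integers $x,\dots,x+p-1$. An edge of a face $f$ is an *ascent* of $f$ if it leads from an $i$-corner to a $j$-corner with $j>i$. An edge on $\partial\Omega$ is not an ascent, since there $i=x+p-1$ or $j=x$. An inner edge has labels $a,b$ with $x<a<b<x+p$. On one side it leads from corner $a-1$ to corner $b$, and on the other from corner $b-1$ to corner $a$. Hence

$$\text{each of the } t \text{ inner edges is an ascent of exactly one of the } t+1 \text{ faces.}\tag{$*$}$$

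Some face therefore has no ascent, and all its corners have the same index. ∎

**Lemma 3.** *If $G_Q$ has a Scharlemann face $\sigma$, then $P$ separates $N$. If $P$ is doubled, then $\sigma$ is a bigon in the $I$-bundle, and its edges are the two lifts of a one-sided loop in $F$.*

*Proof.* Say $\sigma$ is on $H_1$. Let $R\subset P$ be a regular neighbourhood of the vertices $1,2$ and the edges of $\sigma$. Tube $R$ along $H_1$ and compress along $\sigma$. The curve $\partial\sigma$ is nonseparating, because it crosses a meridian of the tube always in the same direction. So the result is homeomorphic to $R$ rel boundary, and its weight is smaller by 2.

If $P=F$, we obtain a lighter surface homeomorphic and homologous to $F$, with the same boundary. If $F$ were nonseparating, this surface would be nonseparating and hence essential, contrary to minimality.

A doubled $P$ always separates. If $\sigma$ lay outside the $I$-bundle, then $R$ would project injectively to $F$, since $p\ge4$. The same replacement would then reduce $|F|$. So $\sigma$ is the vertical bigon over an arc in $F$. Its edges join the two lifts of one vertex, so that arc is a one-sided loop. ∎

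When $P$ separates, $p$ is even, the signs of the vertices alternate, and the corners of a disc face have indices of one parity.

## 3. The key proposition and part (1)

In this section $P$ is a sphere or an annulus.

Suppose a circle $c\subset P$ missing the vertices cuts off a disc or annulus $D$. A *replacement* for $D$ is a disc or annulus $D'\subset N$ with $D'\cap P=c$. Its boundary consists of $c$ and possibly a parallel copy of $D\cap\partial N$.

**Lemma 4.** *Suppose $P$ is not doubled and $D$ has a replacement with $|D'|<|D|$. Then $|D|+|D'|\ge p$. If $P$ is an annulus, then so is $D$.*

*Proof.* The surface $P'=(P\setminus D)\cup D'$ is lighter than $P$, so it is not isotopic to $P$. Suppose $P$ is an annulus. If $D$ were a disc, irreducibility would make $P'$ isotopic to $P$. So $D$ is an annulus, and so is $D'$, since $P$ is incompressible.

Thus $D\cup D'$ is a sphere or an incompressible annulus, like $P$. If it is inessential, it cuts off a ball or a region of boundary parallelism. The essential surface $P$ cannot lie in that region, so pushing $D$ across the region isotopes $P$ to $P'$. Hence $D\cup D'$ is essential, and its weight is at least $p$. ∎

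The edges of a Scharlemann face on $H_i$, together with the vertices $i,i+1$, divide $P$ into open *sectors*. Call a sector *main* if $P$ is a sphere or the sector contains a circle of $\partial P$. The weight of a sector is the number of vertices in it. Part (b) below appears in [GL1] and [W1].

**Lemma 5.** *(a) A Scharlemann face has at least two main sectors, and each main sector has weight at most $p/2-1$.*

*(b) All Scharlemann faces of $G_Q$ are on the same $H_i$.*

*Proof.* (a) If $P$ is doubled, there are two sectors by Lemma 3, and the covering involution exchanges them. This gives (a).

Otherwise let $S$ be a main sector, and let $D$ be a regular neighbourhood of $P\setminus S$. Tubing and compressing as in Lemma 3 gives a replacement of weight $|D|-2$. Lemma 4 gives $2(p-|S|)-2\ge p$. For an annulus it also shows that $S$ contains only one circle of $\partial P$, so there is a second main sector.

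(b) Suppose $\sigma,\sigma'$ are on different handles. Their vertex pairs in $P$ share at most one vertex. So the edges of $\sigma'$ lie in one sector $S$ of $\sigma$, and those of $\sigma$ lie in one sector $S'$ of $\sigma'$. Every sector of $\sigma'$ other than $S'$ lies in $S$. Thus $S$ is main, and by symmetry so is $S'$. Moreover $S\cup S'$ contains every vertex except a shared one. Hence $p-1\le|S|+|S'|\le p-2$, which is absurd. ∎

If there are Scharlemann faces, number the vertices so that they are on $H_1$, and call $1$ and $2$ *special*. All other vertices of $G_P$, and the corresponding labels, are *ordinary*. If there are no Scharlemann faces, every vertex is ordinary.

**Proposition 6.** *If $x$ is ordinary, then $G_Q$ has no $x$-face.*

The idea of compressing along two faces with only 0- and 2-corners is Hoffman's [H]. The way we find them is new.

*Proof.* Suppose $\Omega$ is an $x$-face, with $t$ inner edges and $s\ge1$ Scharlemann faces. Choose the integer representing $x$ so that $x\le0$ and $x+p\ge3$. Call a face *two-cornered* if it has 0-corners, 2-corners and no other corners.

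**Step 1: pigeonhole.** *Let $W$ consist of one edge from each Scharlemann face in $\Omega$. Then $\Omega$ contains a two-cornered face all of whose 12-edges lie in $W$.*

There are $t-s$ inner edges outside $W$, and $t+1-s$ faces that are not Scharlemann faces. By $(*)$, one of these faces has all its ascents in $W$. It has at least one ascent, and each ascent leads from a 0-corner to a 2-corner. Elsewhere the corner index does not increase. So all its indices lie between 0 and 2, and by parity they are 0 or 2. Its 12-edges are exactly its ascents. This proves Step 1.

A two-cornered face has a 12-edge and a 03-edge. In $P$, each of its edges other than the 12-edges meets vertex 0 or vertex 3.

**Step 2: sliding the window.** Cap off $\partial P$ abstractly with discs. Tubing along $H_1$ then gives a torus. The boundaries of the $s$ Scharlemann faces are disjoint nonseparating curves on it, so they are parallel. Each crosses the meridian of the tube always in one direction. So the meridian meets the $s$ curves in a periodic cyclic order.

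List the edges of these $s$ faces cyclically around vertex 1 as $\dots,e_{-1},e_0,e_1,\dots$. Vertices 0 and 3 are joined by an edge, so we can index the list so that both lie between $e_0$ and $e_1$. There are at least $2s$ edges in the list, and any $s$ consecutive ones include one from each face. Call $e_{1-s},\dots,e_0$ *left edges* and $e_1,\dots,e_s$ *right edges*.

For $k=0,\dots,s$, Step 1 gives a two-cornered face $f_k$ whose 12-edges lie in

$$W_k=\{e_{k-s+1},\dots,e_k\}.$$

The face $f_0$ has no right edge, and $f_s$ has one. Choose $k$ so that $f_{k-1}$ has no right edge and $f_k$ has one. The edges $e_{k-s}$ and $e_k$ bound a sector $S$ of a single Scharlemann face, and $S$ contains vertices 0 and 3. Let $D$ be a regular neighbourhood of the union of $\overline S$ and vertices $1,2$. It contains all edges of $f_{k-1}$ and $f_k$. By Lemma 5 it is a disc or an annulus, and $|D|=|S|+2$.

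**Step 3: compressing.** Cap off $D\cap\partial P$, and tube $D$ along $H_0$ and $H_2$. This gives a genus two surface $\Sigma$ with one boundary circle $c$. The curves $\partial f_{k-1},\partial f_k\subset\Sigma$ are disjoint. Each crosses the boundary of each of the vertices $0,1,2,3$, always in one direction. So each is nonseparating.

The two curves are not parallel in $\Sigma$. If they were, the four vertex boundaries would cut the annulus between them into rectangles. A right edge of $f_k$ would then be parallel in $D$ to a left edge of $f_{k-1}$, by a rectangle missing vertices 0 and 3. But these vertices lie between the two edges.

Compress $\Sigma$ along both faces. The component containing $c$ is a disc. This is clear if the two curves together do not separate. If they do separate, the two sides have total genus one. The side without $c$ is not an annulus, so it carries the genus.

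Remove the cap from this disc, if it is present, and push the interior off $P$. We obtain a replacement $D'$ for $D$ with

$$|D'|\le|D|-4=|S|-2.$$

If $P$ is not doubled, Lemma 4 shows that $S$ is main and that $p\le|D|+|D'|\le2|S|$. This contradicts Lemma 5.

If $P$ is doubled, then $|S|=|F|-1$, and $D'$ lies outside the $I$-bundle. The circle $c$ projects homeomorphically to the boundary of a Möbius band of weight 1 in $F$, a neighbourhood of the one-sided loop. Join this band to $D'$ by a vertical annulus. The result has weight at most $|F|-2$. Either it has the type of $F$, contrary to minimality, or it is a projective plane excluded by $(\dagger)$. ∎

**Corollary 7.** *An ordinary vertex of $G_P$ meets at most $q-\chi(Q)$ negative edges. A special vertex meets at most $2(q-\chi(Q))$.*

*Proof.* Suppose vertex $x$ meets $e$ negative edges. These are the positive $x$-edges of $G_Q$. If there are $h$ $x$-faces, Euler's formula gives $e\le q-\chi(Q)+h$. For ordinary $x$ we have $h=0$. For special $x$, each $x$-face contains a Scharlemann face, which has at least two $x$-edges of its own. So $h\le e/2$. ∎

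**Proof of part (1).** Both $P$ and $Q$ are spheres. Every edge is negative in exactly one graph. Applying Corollary 7 to both graphs gives

$$\frac{\Delta pq}{2}\le\frac{(p+2)(q-2)}2+\frac{(q+2)(p-2)}2=pq-4.$$

Hence $\Delta<2$. ∎

From now on $P\subset M(\alpha)$ is the sphere, and $Q\subset M(\beta)$ is an annulus or a torus. Note that shrinking a handle to its core turns a Scharlemann bigon into a Möbius band, whose boundary is the union of the two edges.

## 4. The case $q\le2$

The following lemma is due to Gordon and Litherland [GLi].

**Lemma 8.** *A family of negative edges in $G_Q$ has fewer than $p$ edges.*

*Proof.* Suppose $p$ such edges span a rectangle $R\subset Q$, with ends $I,J\subset\partial_0M$. After renumbering, the $i$th edge runs from vertex $i$ of $G_P$ (on $I$) to vertex $i+r$ (on $J$), where $0\le r<p$. These edges form disjoint cycles through all vertices of $G_P$. An innermost cycle, of length $m$, bounds a disc $E\subset P\cap M$. There are no trivial loops, so $r\ne0$ and $m\ge2$.

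The vertices of this cycle have the same sign, so the corners of $E$ all run in one direction along the slope $\alpha$. Let $a_i$ be the arc on the boundary of vertex $i$ running from $J$ to $I$ in that direction. The arcs $a_1,\dots,a_r$ span one band in $\partial_0M$, and $a_{r+1},\dots,a_p$ span another. With $R$, these bands form a once-punctured torus. Its fundamental group, based at $R$, has free generators $A,B$ given by the bands.

The simple closed curve $\partial E$ lies on this surface, with homology class $aA+bB$, where $a+b=m$. Killing it leaves an infinite cyclic group $\langle z\rangle$, in which $A=z^b$ and $B=z^{-a}$. So $AB^{-1}$ is an $m$th power in $\pi_1(M)$. But $AB^{-1}$ is represented on $\partial_0M$ by the loop made of $a_1$, $I$, $a_p$ and the short arc of $J$ between labels $p$ and $1$. This loop has intersection number $\pm1$ with $\alpha$, so it is primitive. This contradicts hyperbolicity. ∎

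**Proposition 9.** *If $q\le2$, then $q=2$. Moreover $\Delta\le2$ if $Q$ is an annulus, and $\Delta\le3$ if $Q$ is a torus.*

*Proof.* If all vertices of $G_Q$ had the same sign, every edge of $G_P$ would be negative, and Corollary 7 would give $\Delta q\le q$. So $G_Q$ has two vertices of opposite sign. They carry the same number $m$ of loops, and all other edges are negative.

Put $d=2$ if $P$ is doubled, and $d=1$ otherwise. Then:

* A negative family has at most $p-d$ edges. This follows from Lemma 8, since for $d=2$ the number $p$ is even and the edges come in parallel pairs.
* No Scharlemann bigon is the middle face of a family of $2d$ edges. For $d=1$, its Möbius band and a disc in $P$ would form a projective plane, contrary to the choice of $F_1$. For $d=2$, the outer edges would bound a 0-face.

If $m>0$, all loops are essential in $Q$, and those at each vertex form one family. An annulus between the two loop families contains at most two further families. If $m=0$, there are at most two families in an annulus, and at most four in a torus. In all cases the ends at a vertex therefore occur in this cyclic order: $m$ loop ends, $g$ other ends, $m$ loop ends, $g'$ other ends. Here $g,g'\le2(p-d)$, and $g'=0$ if $Q$ is an annulus.

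Counting outward from the block of $g$ ends, the ends of the $j$th loop are $g+2j-1$ steps apart. By the parity rule this distance is never $2p$. If $g+2m\ge2p+2d-1$, the distances therefore include all $2d$ odd numbers from $2p-2d+1$ to $2p+2d-1$. The middle two of these loops, at distances $2p\pm1$, bound a Scharlemann bigon. We have just excluded this, so $g+2m\le2p+2d-2$.

Now $\Delta p=g+2m+g'$. For an annulus this is at most $2p+2<3p$. For a torus it is at most $4p-2$. ∎

## 5. A positive disc, and part (2)

Assume now that $q\ge3$. This section follows the extremal block argument of [JLOT, LOT].

**Lemma 10.** *With vertices shrunk to points, there is an embedded disc $\Lambda\subset P$ that is a union of disc faces of $G_P$ and has only positive edges. It has a boundary vertex $y_0$ such that every other boundary vertex has at least $(\Delta-1)q$ consecutive ends in $\Lambda$.*

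*Proof.* If $G_Q$ has a Scharlemann face, let $D\subset P$ be the closure of a sector that contains a vertex. Otherwise let $D$ be a disc containing $G_P$. Consider the graph of all vertices and positive edges in $D$. Among its components containing an ordinary vertex, choose an innermost one, $Z$.

The special vertices lie on $\partial D$ and have opposite signs. So $Z$ contains at most one of them, and it encloses no vertex that is not its own. Adding the faces it encloses gives a tree-like union of pieces, each a disc or a single edge, joined at vertices. By Corollary 7, an ordinary vertex has at least $(\Delta-1)q\ge3$ positive ends, so there is at least one piece.

If there is only one piece, call it $\Lambda$. Let $y_0$ be its special vertex if it has one, and any boundary vertex otherwise. If there are several pieces, at least two are attached to the rest at a single vertex. One of these, $\Lambda$, has no special vertex except possibly its attaching vertex $y_0$.

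In both cases every vertex of $\Lambda$ other than $y_0$ is ordinary and has all its positive ends in $\Lambda$. So $\Lambda$ is not an edge, and it is the required disc. ∎

From here on, unless we say otherwise, labels are those of $G_P$, and the handles $H_i$ lie in $V_\beta$.

**Proof of part (2).** By Proposition 9 it suffices to exclude an annulus $Q$ with $q\ge3$. Apply Section 3 with $P$ and $Q$ exchanged. For an ordinary label $x$, the graph $G_P$ has no $x$-face. Each positive $x$-edge has exactly one end labelled $x$. So Euler's formula gives:

$(**)$ *A contractible subcomplex of $\Lambda$ has fewer ends labelled $x$ than it has vertices.*

Every vertex of $\Lambda$ other than $y_0$ carries every label, and an interior vertex carries each at least twice. By $(**)$, there is no interior vertex, and $y_0$ carries no ordinary label in $\Lambda$. As $y_0$ has at least two consecutive ends, it has exactly two, with the special labels $1,2$. In particular $q$ is even.

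Let $f$ be the face of $\Lambda$ at $y_0$. Delete $f$, $y_0$ and its two edges, and apply $(**)$ again. Every ordinary label must occur at the far end of a deleted edge. So $q=4$, and by the parity rule the two edges are a 14-edge and a 23-edge.

Follow $\partial f$ from $y_0$ along the 23-edge to a vertex $y_1$. The next edge $e$ leaves $y_1$ at label 4, and arrives at a vertex $y_2$ at label 1 or 3. Since $y_1$ has at least four ends, $e$ is a chord of $\Lambda$. It cuts off a disc $\Lambda'$ not containing $f$ or $y_0$. If $e$ arrives at label 1, the adjacent end at $y_2$ in $\Lambda'$ has label 4. Then every vertex of $\Lambda'$ carries label 4 in $\Lambda'$, contrary to $(**)$. So $e$ is a 34-edge.

Thus vertices 3 and 4 of $G_Q$ lie in one sector of a Scharlemann face. By Lemma 5 this sector is not main, so it is a disc. By Corollary 7, each of these two vertices has at least $p+2$ positive ends in $G_Q$.

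The positive edges at 3 are loops or go to 1, and those at 4 are loops or go to 2. A cycle of the former cannot enclose vertex 4, since 4 would then have no positive edges. So the positive edges at 3 form a single family from 3 to 1, with more than $p$ edges. Every label of $G_Q$ occurs at both ends of this family. So it contains an $x$-face for every $x$, contrary to Proposition 6. ∎

## 6. Part (3)

**Proposition 11.** *Suppose that $Q$ is a torus with $q\ge3$, and that either $Q$ is doubled or $M(\beta)$ contains no Klein bottle. Then $\Delta\le2$.*

This implies part (3). Suppose $\Delta\ge3$. Propositions 9 and 11 settle the case where $F_2$ is a Klein bottle, and the case where $M(\beta)$ contains none.

In the remaining case, $M(\beta)$ contains an essential torus and, by the Klein bottle case, a Klein bottle of weight 1. The double of the latter is a torus of weight 2. If this torus were inessential, $M(\beta)$ would be the twisted $I$-bundle over the Klein bottle or a Dehn filling of it. The former has no essential torus, and the latter has virtually cyclic fundamental group. So the double is essential. Hence $q\le2$, and Proposition 9 applies.

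To prove Proposition 11, suppose $\Delta\ge3$, and take $\Lambda$ from Lemma 10.

### 6.1. $Q$ is not doubled, or $q\ge6$

Call a Scharlemann bigon of $G_P$ *extended* if it is the middle face of a family of four edges. For an essential torus the next lemma is due to Boyer and Zhang [BZ].

**Lemma 12.** *There is no extended Scharlemann bigon.*

*Proof.* Suppose there is one, on $H_1$. Shrink the handles to their cores. The middle bigon becomes a Möbius band $B$, with boundary $c_1\subset Q$ through vertices $1,2$. The outer bigons form an annulus $A$ from $c_1$ to a curve $c_2\subset Q$ through vertices $0,3$. We will use the fact that an arc of $K_\beta$ lying in a surface can be perturbed to meet it at most once.

Suppose $Q$ is doubled. Then $B$ meets $F_2$ in a one-sided loop $\ell$. Since $q\ge6$, the curve $c_2$ projects homeomorphically to a two-sided curve in $F_2\setminus\ell$. There it bounds a disc or a Möbius band $B'$. Joining $B\cup A$ to $B'$ by a vertical annulus gives a projective plane or a Klein bottle. It meets $K_\beta$ in one arc and at most $|F_2|-3$ other points. This contradicts $(\dagger)$ or minimality.

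Suppose $Q$ is not doubled. Let $X\supset B$ and $Y\supset A$ be its sides. There is no projective plane, so $c_1$ and $c_2$ are essential in $Q$. They cut it into annuli $C,C'$, each with at most $q-4$ vertices in its interior. There is no Klein bottle, so $A\cup C$ and $A\cup C'$ are tori. After perturbation they are lighter than $Q$, so they are inessential and separating. Let $Y_1\subset Y$ be the region cut off by $A\cup C$.

Let $T$ be the torus that is the frontier of a regular neighbourhood of $Y_1\cup B$. It meets $K_\beta$ once near each vertex inside $C$, and once near each of the vertices $0,3$. So $|T|\le q-2$, and $T$ is inessential. It carries a curve isotopic to $c_1$, so it does not lie in a ball. Hence one side of $T$ is a solid torus or a collar of a boundary torus.

The torus $Q$ meets that side in an incompressible annulus, which must be parallel into $T$. So one of the four regions into which $Q\cup T$ cuts $M(\beta)$ is a parallelism between an annulus of $Q$ and an annulus of $T$. Each possibility fails:

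* For either region in $Y$, the torus $Q$ would be isotopic to $A\cup C$ or $A\cup C'$.
* The region in $X$ containing $B$ is a solid torus around which $c_1$ winds twice.
* For the other region in $X$, the whole of $X$ would be a solid torus. ∎

Suppose $\Lambda$ has $a$ interior vertices and $b$ boundary vertices. For each label $x$, it has at least $3a+2(b-1)$ $x$-edges. By Euler's formula it has at most $3a+2b-3$ pairwise nonparallel edges. So two $x$-edges are parallel. By Lemma 2 there is a Scharlemann bigon between them. It is not extended, so $x$ is one of its labels.

Thus every label belongs to a Scharlemann bigon. If $Q$ is doubled, Lemma 3 gives $q/2\ge3$ disjoint one-sided curves in a Klein bottle, which is impossible. If $Q$ is not doubled, then $q\ge4$ by Lemma 3, so two of the bigons have disjoint label pairs. As in [GL2], their Möbius bands have disjoint essential boundaries in $Q$. With an annulus of $Q$ they form a Klein bottle, contrary to hypothesis.

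### 6.2. $Q$ is doubled and $q=4$

If $\Lambda$ contains a loop, replace it by the disc bounded by an innermost loop. The conclusion of Lemma 10 still holds. Now at most one face of $\Lambda$ has a loop as an edge.

Let $H_1,H_3$ be the handles in the $I$-bundle. Call the faces of $\Lambda$ in the $I$-bundle *black*, and the others *white*. A black face is a bigon whose edges are the two lifts of one arc in $F_2$. By Lemma 3, a white face has both 2-corners and 4-corners. An interior vertex has at least six white corners. A boundary vertex other than $y_0$ has at least three successive white corners.

Suppose the corners of $\Lambda$ are given nonnegative angles. Writing $\theta$ for an angle sum, define the curvature to be $2\pi-\theta$ at an interior vertex, $\pi-\theta$ at a boundary vertex, and $\theta-(k-2)\pi$ on a $k$-gon. By Euler's formula, the total curvature is $2\pi$. We always give the corners of bigons angle 0.

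If there is no white bigon, give every white corner angle $\pi/3$. Only $y_0$ can then have positive curvature, and it has at most $\pi$. This is a contradiction.

So there is a white bigon $f$. It has a 12-edge and a 34-edge, which project to one-sided loops at the two vertices of $F_2$. The complement of either loop is a Möbius band, so all one-sided loops at each vertex are parallel. Hence in $Q$ the 12-edges form two families $u,u'$, and the 34-edges form two families $w,w'$. The covering involution exchanges $u$ with $u'$, and $w$ with $w'$. Name them so that $f$ uses $u$ and $w$.

**Claim A.** *Among three successive white corners at a vertex, at most one belongs to a bigon.*

First we show that every white bigon uses $u$ and $w$. Suppose, by symmetry, that one uses $u'$. After shrinking the handles, it forms an annulus with $f$. One boundary curve runs along $u$ and $u'$, and so bounds a Möbius band in the $I$-bundle containing the core of $H_1$. The other bounds either a disc in $Q$, or a disjoint Möbius band containing the core of $H_3$. We get a projective plane, or a Klein bottle containing $K_\beta$. The latter can be perturbed to have weight at most 1. Both are impossible.

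Two white bigons cannot be adjacent to opposite sides of one black bigon, because its edges lie in different families. If the first and third corners both belonged to bigons, the family $u$ would meet one vertex of $G_P$ twice with the same label. It would then have more than $p$ edges, contrary to Lemma 8. This proves Claim A.

**Claim B.** *Every white triangle $g$ has a loop as an edge.*

The triangle has a 12-edge, a 34-edge and a third edge $e$. Orient 12-edges from label 1 to label 2, and 34-edges from label 3 to label 4. The *shift* of such an edge is the difference, modulo $p$, between its terminal and initial vertices in $G_P$. It is constant on each of the four families, since they are negative in $G_Q$. Black bigons show that $u,u'$ have opposite shifts, as do $w,w'$. The bigon $f$ shows that $u,w$ have opposite shifts. So if $g$ uses $u,w$ or uses $u',w'$, then $e$ is a loop.

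Otherwise, after renumbering the vertices of $Q$, the triangle uses $u,w'$ and has two 2-corners. The rectangle in $Q$ between the 12-edges of $f$ and $g$ extends along $H_4$ and $H_2$, between the adjacent corners. This gives a strip $R$ running from vertex 4 to vertex 3. The other 2-corner of $g$ misses $R$, since it starts at an end of $e$.

Thus $f\cup R\cup g$ is a disc. Its boundary consists of that other 2-corner and the following arc in $Q$:

1. along the $w'$-edge of $g$, from vertex 3 to vertex 4;
2. across one end of $R$;
3. back to vertex 3 along the $w$-edge of $f$;
4. across the other end of $R$;
5. along $e$ to vertex 2.

The strip lies on one side of $f$. So both its ends, and also $e$, lie on the same side of the essential curve formed by the two 34-edges. The arc can therefore be pushed into one of the two annuli of $Q$ complementary to the vertices and the four families. That annulus projects injectively to $F_2$. Extended vertically to $F_2$, our disc guides an isotopy making $K_\beta$ disjoint from $F_2$. This contradiction proves Claim B.

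Now give angle $\pi/2$ to every corner that is not in a bigon. By Claim A, an interior vertex has at least four such corners, and a boundary vertex other than $y_0$ has at least two. By Claim B there is at most one triangle. So the only positive curvature is at most $\pi$ at $y_0$, and $\pi/2$ on that triangle. The total is less than $2\pi$.

This contradiction completes the proof of Proposition 11 and of the Theorem. ∎
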